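# All complete sets of mutually unbiased bases for three qubits with three product bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing generation methods for three-qubit mutually unbiased bases assume that the bases are eigenbases of Pauli operators. We remove this assumption for all complete sets that contain three product bases across a one-qubit cut. A complete set in $\mathbb C^2\otimes\mathbb C^4$, with arbitrary complex entries, contains at most 24 product vectors. We prove that it contains 24 exactly when it is locally equivalent to a set given by a table of striation-generating curves. In particular, each of the four known entanglement structures forces a set to be of this type. The proof uses no computer.

## 1. Introduction

Complete sets of mutually unbiased bases (MUBs) are optimal measurements for state determination [1]. Such a set in $\mathbb C^d$ consists of $d+1$ orthonormal bases, with $|\langle\psi|\phi\rangle|^2=1/d$ for vectors from different bases.

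For three qubits, one obtains a complete set by partitioning the 63 nontrivial Pauli operators into nine commuting classes and taking their eigenbases [2, 3]. We call these *Pauli bases* and *Pauli sets*. In discrete phase space, a Pauli set is a table of striation-generating curves. Björk et al. [4] found that Pauli sets have four structures, (3,0,6), (2,3,4), (1,6,2) and (0,9,0), which count the triseparable, biseparable and nonseparable bases. Ghiu [5] generated the tables from twelve equations in GF(8). All three-qubit Pauli sets are unitarily equivalent [6].

These works do not address complete sets of other types. Uniqueness without any ansatz is known for $d\le5$ [7] and $d=7$ [8]. For $d=8$, the Pauli set has been reported to be isolated [9], and any seven of its bases determine the other two [10]. The results closest to ours say that no complete set contains three product bases in dimension $2\times3$ [11] or $2\times5$ [12]. We settle the dimension $2\times4$, where complete sets exist and triples of product bases come in continuous families.

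**Theorem.** *A complete set of MUBs in $\mathbb C^2\otimes\mathbb C^4$ contains at most 24 product vectors. Equality holds if and only if some unitary $U_1\otimes U_2$, with $U_1\in U(2)$ and $U_2\in U(4)$, maps it onto a Pauli set. In particular, every complete set containing three product bases is equivalent to a Pauli set.*

The "if" part is immediate, since the three Pauli operators of the first qubit lie in three classes, whose eigenbases are product bases.

Section 2 collects the preliminaries. Section 3 derives the equations obeyed by the entangled vectors, and Section 4 solves them case by case. Section 5 gives two applications, and Section 6 concludes.

## 2. Preliminaries on product bases and on bases of $\mathbb C^4$

### 2.1. Product vectors

For a complete set and a traceless Hermitian operator $T$, the reconstruction formula [1] reads
$$\sum_\psi\langle T\rangle_\psi\,|\psi\rangle\langle\psi|=T .\tag{1}$$
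Hence $\sum_\psi\langle T\rangle_\psi\langle T'\rangle_\psi=\operatorname{Tr}TT'$.

The bound in the next lemma is the purity sum rule of [13]. The form of the three bases is known from [14].

**Lemma 1.** *There are at most 24 product vectors. If there are 24, the other 48 vectors are maximally entangled. After a rotation of the qubit, the product vectors then form three bases*
$$\{|{\pm z}\rangle\otimes I_\pm\},\qquad\{|{\pm x}\rangle\otimes J_\pm\},\qquad\{|{\pm y}\rangle\otimes K_\pm\}.\tag{2}$$
*Here $I_\pm,J_\pm,K_\pm$ are bases of $\mathbb C^4$, and those with different letters are unbiased.*

*Proof.* Let $\mathbf s_\psi$ be the Bloch vector of the qubit. By (1), $\sum|\mathbf s_\psi|^2=24$. This gives the bound, and in the case of equality $\mathbf s_\psi=0$ for the other vectors.

Write the 24 product projectors as $\frac12(1+\mathbf s_c\cdot\boldsymbol\sigma)\otimes\Phi_c$. Equation (1) with $T=\sigma_n\otimes1$ gives $\sum\mathbf s_c\Phi_c=0$ and $\sum\Phi_c=6$. So these projectors sum to $3$. Take the expectation of this sum in a product vector whose basis contains $m$ product vectors. We get $1+(24-m)/8=3$, so $m=8$.

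Now let $a\otimes\phi$ be unbiased to a product basis $\{a_c\otimes\phi_c\}$. The numbers $p_c=|\langle a|a_c\rangle|^2$ and $q_c=|\langle\phi|\phi_c\rangle|^2$ satisfy $p_cq_c=1/8$ and $\sum(p_c+2q_c)=8$. Since $p_c+2q_c\ge1$, we have $p_c=1/2$. Thus Bloch vectors from different product bases are perpendicular, which gives (2). ∎

The first basis in (2) is called *direct* if $I_+=I_-$, up to phases and order, and *indirect* otherwise. The same terms apply to the other two. From now on we assume (2).

### 2.2. Bases of $\mathbb C^4$

The isomorphism $\mathfrak{su}(4)\cong\mathfrak{so}(6)$ identifies traceless Hermitian $4\times4$ matrices with $\Lambda^2\mathbb R^6$. The inner product is $(S,T)=\frac14\operatorname{Tr}ST$. We use the following standard dictionary.

- Traceless involutions are the unit bivectors $e\wedge f$. Up to sign we call them *planes*.
- Distinct planes commute when they are perpendicular as subspaces. They anticommute when they have the form $e\wedge f$ and $e\wedge f'$, with $e,f,f'$ orthonormal.
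- A basis corresponds to three perpendicular planes, which span its traceless diagonal operators. This span contains no other plane. Two bases are unbiased when their spans are orthogonal.
- The traceless operators supported on the $+1$ eigenspace of a plane $p$ are the self-dual forms on $p^\perp$, for a suitable orientation.

A *transversal* of three MUBs $(I,J,K)$ consists of three perpendicular planes $u\in I$, $w\in J$, $t\in K$.

Brierley, Weigert and Bengtsson [7] classified the triples of MUBs in $\mathbb C^4$. Each is equivalent to the standard basis together with two bases of the form
$$\{(1,1,\pm1,\pm1),\ (1,-1,\pm a,\mp a)\},\qquad\{(1,1,\pm b,\mp b),\ (1,-1,\pm c,\pm c)\},$$
where $|a|=|b|=|c|=1$ and normalization is omitted. The operators $\sigma_z\otimes1$, $1\otimes\sigma_x$, $\sigma_z\otimes\sigma_x$ therefore show that **every triple has a transversal**.

Fix a transversal $(u,w,t)$. The other two planes of $I$ lie in $w\oplus t$ and are orthogonal to the bivectors $w$ and $t$. They are therefore $l\wedge m$ and $l'\wedge m'$, where $(l,l')$ and $(m,m')$ are orthonormal frames of $w$ and $t$. The same holds for $J$ and $K$, so each of these fixes a pair of lines in $u$.

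If these two pairs of lines differ, $(w,t)$ is the only perpendicular pair in $J\times K$. If they coincide, we call $(J,K)$ *hexagonal*. In suitable coordinates, writing $ij$ for $e_i\wedge e_j$, we then have
$$J=\{12,34,56\},\qquad K=\{23,45,61\}.\tag{3}$$
There are now three perpendicular pairs, and their complements are the *diagonals* $14,25,36$. A third unbiased basis contains either one diagonal or all three. In particular, for fixed $(J,K)$, at most one basis $I$ gives a triple with several transversals.

## 3. The equations for the 48 entangled vectors

### 3.1. The equations in $\mathbb R^6$

Let $\psi$ be one of the 48 vectors, and let $\rho$ be its reduced state on $\mathbb C^4$. Then $p=4\rho-1$ is a plane. The unit vectors $\phi_{\pm n}=\sqrt2\langle\pm n|\psi\rangle$, for $n=x,y,z$, satisfy
$$4|\phi_{\pm n}\rangle\langle\phi_{\pm n}|-1=p\pm\omega_n .$$
Here $\omega_x,\omega_y,\omega_z$ are orthogonal self-dual forms on $p^\perp$, each of norm $\sqrt2$. Unbiasedness to (2) means
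$$p\pm\omega_z\perp I_\pm,\qquad p\pm\omega_x\perp J_\pm,\qquad p\pm\omega_y\perp K_\pm .\tag{4}$$
Apply (1) to $1\otimes T$ and subtract the product bases. This gives
$$\sum_{48}(p,T)^2=8|T|^2-4\sum_B|T_B|^2,\tag{5}$$
where $B$ runs over $I_\pm,J_\pm,K_\pm$ and $T_B$ is the projection of $T$ on the span of $B$.

**Lemma 2.** *Suppose $K_+=K_-=\{k_0,k_1,k_2\}$. After renumbering, $p=e\wedge f$ with $e\in k_0$ and $f\perp k_0$. For any such representation there are frames $(e,e')$, $(f_1,g_1)$, $(f_2,g_2)$ of $k_0,k_1,k_2$, and angles $\vartheta,\chi$, such that $f=\cos\vartheta\,f_1+\sin\vartheta\,f_2$ and*
$$\omega_y=\pm\eta_0,\qquad\omega_z=\cos\chi\,\eta_1+\sin\chi\,\eta_2,\qquad\omega_x=\pm(\cos\chi\,\eta_2-\sin\chi\,\eta_1).$$
*Here $f'=-\sin\vartheta\,f_1+\cos\vartheta\,f_2$ and*
$$\eta_0=e'\wedge f'+g_1\wedge g_2,\quad\eta_1=e'\wedge g_1-f'\wedge g_2,\quad\eta_2=e'\wedge g_2+f'\wedge g_1 .$$

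*Proof.* Expand $\psi=\frac12\sum v_j\otimes|j\rangle$ in the basis $K_+$. The $v_j$ are unit vectors. Their Bloch vectors are perpendicular to the $y$ axis and sum to zero, so they form two antipodal pairs, say $\{1,2\}$ and $\{3,4\}$. Then $p$ anticommutes with $\operatorname{diag}(1,1,-1,-1)$, which proves the first claim.

Choose the sign of $g_2$ so that the $\eta_i$ are self-dual. Their projections on $K_+$ are $0$, $-\cos\vartheta\,f_2\wedge g_2$ and $-\sin\vartheta\,f_1\wedge g_1$. Since $\omega_y\perp K_+$, we get $\omega_y=\pm\eta_0$ whenever $\sin\vartheta\cos\vartheta\neq0$. If $\sin\vartheta=0$, then $\omega_y$ is a combination of $\eta_0$ and $\eta_2$, and rotating the frame $(f_2,g_2)$ makes it equal to $\eta_0$. The case $\cos\vartheta=0$ is symmetric. ∎

### 3.2. A common transversal

**Proposition 3.** *The eight triples $(I_\pm,J_\pm,K_\pm)$ have a common transversal.*

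*Proof.* Call two of these triples *adjacent* if they differ in one sign.

*Step 1: all adjacent triples share a transversal.* If at most one product basis is indirect, there is nothing to prove. Otherwise we may assume $I_+\ne I_-$ and $J_+\ne J_-$. These pairs share exactly one plane each, say $u$ and $w$. For each sign $r$, choose a sign $s$ such that $(I_s,J_+,K_r)$ has only one transversal. That transversal contains both $u$ and $w$. So $(u\oplus w)^\perp$ belongs to both $K_+$ and $K_-$, as required.

In the remaining steps we may assume that $(I_+,J_+,K_+)$ and $(I_-,J_+,K_+)$ share no transversal, and we derive a contradiction. The pair $(J_+,K_+)$ has the form (3). We may suppose that the only diagonal in $I_+$ is $14$ and the only one in $I_-$ is $25$.

*Step 2: $J_+=J_-$ and $K_+=K_-$.* By Lemma 2, $p$ meets a plane $j\in J_+$ and a plane $k\in K_+$ in lines. We claim that $p$ contains a coordinate vector.

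Suppose $j,k$ are adjacent edges of the hexagon, say $12$ and $23$. Either both lines are spanned by $e_2$, or $p$ lies in the span of $e_1,e_2,e_3$. In the latter case $p\perp12,23$ gives $p=13$.

Suppose $j,k$ are opposite edges, say $12$ and $45$, and neither line is a coordinate axis. Apply Lemma 2 to $J_+$ and to $K_+$. It shows that both $\omega_x$ and $\omega_y$ are, up to sign, the self-dual form $36+{*36}$ on $p^\perp$. This contradicts $\omega_x\perp\omega_y$, and the claim follows.

If $(p,14)\ne0$, the coordinate vector in $p$ must be $e_1$ or $e_4$. Then $(\omega_z,14)=0$, which contradicts (4). So $(p,14)=0$ for all 48 vectors. Equation (5) now gives $14\in I_-$, a contradiction.

*Step 3: the remaining configuration.* By symmetry, let $J_-\ne J_+$. Then $J_-$ cannot contain both $56$ and $34$. Using a symmetry of the hexagon, assume $56\notin J_-$. The triples $(I_+,J_\pm,K_+)$ then have different transversals, so $(I_+,K_+)$ is hexagonal. Hence
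$$I_+=\{14,\,2'5,\,3'6\},$$
where $(e_{2'},e_{3'})$ is a frame of the plane $23$ with $e_{2'}\neq\pm e_2$. The basis $J_-$ contains one of the other diagonals of this hexagon, $12'$ or $43'$.

Neither of these is equal or perpendicular to $34$, so $34\notin J_-$. The same argument therefore applies to $I_-$ and gives
$$I_-=\{25,\,1'4,\,6'3\},$$
where $(e_{1'},e_{6'})$ is a frame of $16$ with $e_{1'}\ne\pm e_1$. Moreover, $J_-$ contains $21'$ or $56'$.

Planes of one basis are equal or perpendicular. This excludes the choices $(12',56')$ and $(43',21')$. The choice $(12',21')$ forces $e_{2'}=\pm e_3$ and $e_{1'}=\pm e_6$, and then $13$ lies in both $J_-$ and $I_-$. Therefore
$$J_-=\{43',\,56',\,1'2'\}.$$

If also $K_-\neq K_+$, the same reasoning makes $(I_\pm,J_+)$ hexagonal. Then $e_{2'}=\pm e_3$ and $e_{1'}=\pm e_6$, so $I_\pm,J_\pm$ contain all twelve coordinate planes outside $K_+$. This forces $K_-=K_+$ after all. Thus Lemma 2 applies.

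*Step 4: excluding this configuration.* Let $E$ be the four-dimensional span of $12,13,62,63$. Each of $I_\pm,J_\pm$ has one plane in $E$ and two orthogonal to $E$. By (5), $\sum|p_E|^2=16$, so some vector has $p_E\ne0$.

For this vector, the plane $k_0$ of Lemma 2 is $16$ or $23$. The reflection $1\leftrightarrow2$, $3\leftrightarrow6$, $4\leftrightarrow5$ exchanges these two cases. So take $k_0=16$, $k_1=23$, $k_2=45$, with $\cos\vartheta\neq0$.

The bivector $p$ has no component between $k_1$ and $k_2$. By (4), $\omega_z$ is orthogonal to $52$ and $52'$, hence to $e_5\wedge g_1$. Similarly, $\omega_x$ is orthogonal to $e_4\wedge g_1$. This gives
$$\sin\chi\,(f_2\cdot e_5)=\cos\chi\,(f_2\cdot e_4)=0,$$
so $\sin\chi\cos\chi=0$.

The components of $p,\omega_z,\omega_x$ in $E$ are $\cos\vartheta\,e\wedge f_1$, $\cos\chi\,e'\wedge g_1$ and $\mp\sin\chi\,e'\wedge g_1$.

If $\sin\chi=0$, then $e\wedge f_1$ is orthogonal to $12$ and $1'2'$, so it is $63'$ or $6'3$. This plane belongs to $I_+$ or $I_-$. It is orthogonal to $\omega_z$ but not to $p$, which contradicts (4).

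If $\cos\chi=0$, then $e\wedge f_1$ is $12$ or $1'2'$, and the same contradiction arises with $\omega_x$. ∎

### 3.3. The equations in the basis of the transversal

Let $|1\rangle,\dots,|4\rangle$ be the joint eigenbasis of the common transversal. Assign an axis $n$ to each pair of indices: $z$ to $12,34$, $x$ to $13,24$, and $y$ to $14,23$. For $s=\pm$, the vectors in (2) are
$$|sn\rangle\otimes\bigl(|j\rangle\pm e^{i\theta^s_{jk}}|k\rangle\bigr)/\sqrt2 .$$
A product basis is direct exactly when $\theta^+_{jk}\equiv\theta^-_{jk}\pmod\pi$ on both of its pairs. The setting is invariant under cyclic permutations of the axes.

Write $\psi=\frac12\sum v_j\otimes|j\rangle$ and put $\gamma^s_{jk}=\langle v_j|sn\rangle\langle sn|v_k\rangle$. Unbiasedness becomes
$$|\langle sn|v_j\rangle|^2+|\langle sn|v_k\rangle|^2=1,\qquad\gamma^s_{jk}\in i\,e^{i\theta^s_{jk}}\,\mathbb R .\tag{6}$$
The first equations show that the $v_j$ are unit vectors, with Bloch vectors
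$$\mathbf r_1=(x,y,z),\quad\mathbf r_2=(x',y',-z),\quad\mathbf r_3=(-x,-y',z'),\quad\mathbf r_4=(-x',-y,-z').$$
Comparing their lengths gives $x'^2=x^2$, $y'^2=y^2$ and $z'^2=z^2$. Also $|\gamma^s_{jk}|^2=\frac14[1-(\mathbf r_j\cdot n)^2]$.

The numbers $x$ and $x'$ are the expectations of $2\sigma_x\otimes(|1\rangle\langle1|-|3\rangle\langle3|)$ and $2\sigma_x\otimes(|2\rangle\langle2|-|4\rangle\langle4|)$. These operators have zero expectation in the product vectors. So (1) and its analogues for $y,z$ give, summing over the 48 vectors,
$$\sum x^2=\sum y^2=\sum z^2=16,\qquad\sum xx'=0 .\tag{7}$$

By (6), the argument of $R_{jk}=4\gamma^+_{jk}\overline{\gamma^-_{jk}}$ is $\theta^+_{jk}-\theta^-_{jk}$ modulo $\pi$, unless $R_{jk}=0$. For the $z$ axis,
$$R_{12}=(x+iy)(x'-iy'),\qquad R_{34}=(x+iy')(x'-iy).$$
Put $A=zz'$, $B=-xx'$ and $C=yy'$. Each of $R_{12},R_{34}$ is non-real exactly when $BC>0$. The corresponding conditions are $CA>0$ for the $x$ axis and $AB>0$ for the $y$ axis.

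**Lemma 4.** *If the $z$ basis is direct, every vector has $BC\le0$. If it is indirect, every vector has either $z^2=1$, or $BC>0$ and $x^2=y^2$. The cyclic analogues also hold.*

*Proof.* Only the equality $x^2=y^2$ remains to be shown. If $BC>0$, then $x'=\varepsilon x$ and $y'=-\varepsilon y$ for a sign $\varepsilon$. Hence $R_{12}=\varepsilon(x+iy)^2$ and $R_{34}=\varepsilon(x-i\varepsilon y)^2$.

Both signs occur, by (7). So the fixed direction of $R_{34}$ equals both that of $R_{12}$ and that of $\overline{R_{12}}$. Since $R_{12}$ is not real, it is purely imaginary, and $x^2=y^2$. ∎

## 4. The solutions of the equations

### 4.1. Two or three indirect bases

Suppose the $z$ and $x$ bases are indirect. Lemma 4 excludes both $z^2=1$ and $x^2=1$. Hence $A,B,C$ have the same nonzero sign, and $x^2=y^2=z^2=1/3$.

By (7), exactly 24 vectors have $x'=x$. For these, $y'=-y$ and $z'=-z$, so
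$$(v_1,v_2,v_3,v_4)=(v,\ \lambda_2\sigma_xv,\ \lambda_3\sigma_yv,\ \lambda_4\sigma_zv)$$
with phases $\lambda_j$. We find
$$2\gamma^+_{12}=\lambda_2(x+iy),\qquad2\gamma^+_{13}=\lambda_3(y+iz),\qquad2\gamma^+_{14}=\lambda_4(z+ix).$$
By (6), the phases $\lambda_j$ of two such vectors differ by powers of $i$. They differ only by signs if the vectors have the same $\mathbf r_1$.

The squared overlap of two such vectors is therefore $|\langle v|\tilde v\rangle|^2|g|^2/16$, where $g$ is a Gaussian integer. The first factor is $0$, $\frac13$, $\frac23$ or $1$, and in the last case $g$ is real. The value $1/8$ would require $|g|^2=6$, or $|g|^2=3$, or $g^2=2$ with $g$ real. All three are impossible. So the 24 vectors lie in a single basis, a contradiction.

### 4.2. One indirect basis

Suppose only the $z$ basis is indirect, and consider a vector with $z^2<1$. Lemma 4 gives $x^2=y^2>0$ and
$$(x',y',z')=\varepsilon(x,-y,z)$$
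for a sign $\varepsilon$.

Write $v_1=(a,be^{i\varphi})$ with $a,b>0$ and $e^{2i\varphi}=i\kappa$, where $\kappa=\pm1$. Up to phases, $v_2=(b,\varepsilon ae^{-i\varphi})$. The vector $v_3$ is $(a,-be^{-i\varphi})$ if $\varepsilon=1$, and $(b,-ae^{i\varphi})$ if $\varepsilon=-1$. In both cases, multiplying out gives
$$\gamma^+_{12}\gamma^+_{23}\gamma^+_{31}=\pm\tfrac14\,ab\;i\,e^{i\varepsilon\varphi}(a^2-i\kappa b^2)^2 .$$
This product does not depend on the phases of the $v_j$. By (6), its argument modulo $\pi$ is the same for all the vectors considered. That argument is
$$\frac\pi2+\kappa\Bigl(\frac{\varepsilon\pi}4-2\tau\Bigr),\qquad\tau=\arctan\frac{b^2}{a^2}\in\Bigl(0,\frac\pi2\Bigr).\tag{8}$$
Thus $(\varepsilon,\kappa)$ determines $z$. Each pair $(\varepsilon,\kappa)$ leaves two choices for $(x,y)$, so there are at most eight configurations of Bloch vectors.

For each configuration, (6) fixes $v_2,v_3,v_4$ up to signs once $v_1$ is chosen. Distinct vectors of this form have squared overlap $0$ or $1/4$. Only $0$ is allowed, so at most four of them occur.

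At most 32 vectors therefore have $z^2<1$. But $\sum(1-z^2)=32$ by (7). So all eight configurations occur, and all have $z=0$. For $z=0$, expression (8) equals $\varepsilon\kappa\pi/4$ modulo $\pi$, which is not constant. This is a contradiction.

### 4.3. No indirect basis

We may now write $\theta_{jk}=\theta_{jk}^\pm$, with $\theta_{kj}=-\theta_{jk}$. By (7), some vector has $y\ne0$. No two of $A,B,C$ have the same nonzero sign, so for this vector $z=0$ or $x=0$.

Put $\zeta_j=1+r_j^x+r_j^z+ir_j^y$. It is nonzero, and $\langle{+x}|v_j\rangle\langle v_j|{+z}\rangle$ is a fixed positive multiple of it. Hence
$$\gamma^+_{12}\gamma^+_{24}\gamma^+_{43}\gamma^+_{31}\ \propto\ \zeta_1\zeta_4\,\overline{\zeta_2\zeta_3}.$$
Lemma 4 leaves four cases:

- $z=0$ and $(x',y')=(x,y)$. Then $\zeta_1=\zeta_2$ and $\zeta_3=\zeta_4$.
- $x=0$ and $(z',y')=(z,-y)$. Then $\zeta_1=\zeta_3$ and $\zeta_2=\zeta_4$.
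- $z=0$ and $(x',y')=(-x,-y)$. Then $\zeta_4=\bar\zeta_1$ and $\zeta_3=\bar\zeta_2$.
- $x=0$ and $(z',y')=(-z,y)$. Again $\zeta_4=\bar\zeta_1$ and $\zeta_3=\bar\zeta_2$.

The product is real in each case. So $\theta_{12}+\theta_{24}+\theta_{43}+\theta_{31}\equiv0\pmod\pi$, and by symmetry the same holds for the other two 4-cycles.

Rephase the vectors $|j\rangle$ so that $\theta_{1k}=0$. Then $\theta_{24}\equiv\theta_{34}\equiv\theta_{23}\equiv-\theta_{34}$. After rephasing $|1\rangle$ if necessary, all six phases are $0$, or all are $\pi/2$, modulo $\pi$.

Identify $|1\rangle,\dots,|4\rangle$ with $|00\rangle,|01\rangle,|10\rangle,|11\rangle$. In both cases $I_\pm,J_\pm,K_\pm$ are two-qubit Pauli bases. So the three bases (2) are Pauli bases.

### 4.4. Completing three Pauli bases

The following proposition finishes the proof of the Theorem.

**Proposition 5.** *A complete set for three qubits that contains three Pauli bases is a Pauli set.*

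*Proof.* In symplectic coordinates over GF(2), the three classes are $\alpha=0$, $\beta=0$ and $\beta=M\alpha$, with $M$ symmetric and nonsingular. A nonsingular symmetric matrix of odd size is congruent to the identity. So a Clifford unitary maps the three bases to the product eigenbases of $\sigma_x$, $\sigma_y$ and $\sigma_z$.

Each remaining vector has three maximally mixed one-qubit states. By the uniqueness of such states up to local unitaries [15], it has the form
$$(|\mathbf a,\mathbf b,\mathbf c\rangle+e^{i\varphi}|{-\mathbf a},-\mathbf b,-\mathbf c\rangle)/\sqrt2$$
for unit Bloch vectors $\mathbf a,\mathbf b,\mathbf c$. Unbiasedness gives $a_nb_n=b_nc_n=a_nc_n=0$ for $n=x,y,z$. Thus $\mathbf a,\mathbf b,\mathbf c$ lie along distinct coordinate axes. Call the resulting permutation $\pi$ of $xyz$ the *type* of the vector.

Apart from the identity, a vector of type $\pi$ has only the following Pauli expectations.

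- The three two-letter subwords of $\pi$ have expectation $\pm1$.
- Of the eight three-letter words that differ from $\pi$ in every position, four have expectation $\pm\cos\varphi$ and four have $\pm\sin\varphi$, for a suitable origin of $\varphi$.

Applying (1) to a two-letter word shows that there are eight vectors of each type.

Let $\pi,\pi',W$ be the three cyclic shifts of a type, and regard $W$ as a Pauli word. Its expectation can be nonzero only in types $\pi$ and $\pi'$. It is also the only nontrivial word on both of their lists. The squared overlap of vectors $\psi,\psi'$ of these types is therefore $(1+\langle W\rangle_\psi\langle W\rangle_{\psi'})/8$. This must be $0$ or $1/8$.

If $0<|\langle W\rangle_\psi|<1$, then $\langle W\rangle$ vanishes on all vectors of type $\pi'$. This gives $\sum\langle W\rangle^2<8$, contradicting (1). So $\varphi$ is a multiple of $\pi/2$, and every vector is a stabilizer state.

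Unbiased stabilizer states share no nontrivial stabilizer, even up to sign. Each of the nine bases thus uses its own set of at least seven of the 63 Pauli operators. Each therefore uses exactly seven and is a Pauli basis. ∎

## 5. Examples

### 5.1. The four entanglement structures

**Corollary 6.** *Any complete set for three qubits with $n_1$ triseparable and $n_2$ biseparable bases has $3n_1+n_2\le9$. If its structure is (3,0,6), (2,3,4), (1,6,2) or (0,9,0), then one-qubit unitaries map it onto a Pauli set.*

*Proof.* The set has at least $24n_1+8n_2$ pure one-qubit marginals, and Lemma 1 allows at most 24 for each qubit. In the four listed cases every qubit has exactly 24. By the Theorem, the set is a Pauli set for some identification of $\mathbb C^8$ with three qubits.

By Lemma 1, the suitably rotated operators $\sigma_x,\sigma_y,\sigma_z$ of each physical qubit lie in the spans of three different classes. Suppose the expansion of $\sigma_x$ contained two Pauli operators $P,P'$, and let $Q$ occur in $\sigma_y$. No cancellation is possible in $\sigma_x\sigma_y=i\sigma_z$, so $PQ$ and $P'Q$ lie in the third class. Then $PP'$ lies in two classes, which is impossible.

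So each of the nine rotated operators is a single Pauli operator, up to sign. They generate the whole Pauli group up to phases, which proves the claim. ∎

Thus the striation tables account for all complete sets with these four structures.

### 5.2. Vectors with entries in $\mathbb Z[i,1/2]$

The hypothesis of the Theorem can also follow from arithmetic. The next argument reduces modulo the prime above 2, in the spirit of the 7-adic method of [8].

**Corollary 7.** *A complete set in $\mathbb C^8$ whose unit vectors have entries in $\mathbb Z[i,1/2]$ is unitarily equivalent to a Pauli set.*

*Proof.* Overlaps between different bases have the form $\frac{1+i}4\,i^{f}$. Choose two vectors $\psi_j,\psi_j'$ in each basis, possibly equal. The $9\times9$ matrix $\frac4{1+i}\langle\psi_j|\psi'_k\rangle$ is singular.

Modulo 2, its diagonal vanishes and its other entries are $1+(1+i)f_{jk}$. The $9\times9$ matrix with zero diagonal and ones elsewhere has determinant 8 and odd cofactors. Hence $\sum_{j\ne k}f_{jk}$ is even. Varying $\psi_j$ and $\psi'_k$ shows that all cross-ratios of overlaps between two bases are real.

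After rephasing, we may therefore take the first basis to be standard and the second to be real. The third is then a real basis multiplied by a diagonal matrix $S$ with entries $1$ or $i$.

For $b$ in the second basis and $c$ in the third, $\langle b|c\rangle=(\pm1\pm i)/4$. Reality of the cross-ratios gives $\langle b|c\rangle^2=\frac i8\epsilon_b\epsilon'_c$ with signs $\epsilon_b,\epsilon'_c$. Therefore
$$\langle b|S^2|c\rangle=\overline{\langle b|c\rangle}=-i\epsilon_b\epsilon_c'\langle b|c\rangle .$$
This says that $S^2=-iD'D''$, where $D'$ and $D''$ are Hermitian involutions diagonal in the second and third bases. Since $S^2$ is Hermitian, $D'$ and $D''$ anticommute. They generate a qubit subsystem across which the three bases are product bases, and the Theorem applies. ∎

## 6. Conclusions

We have determined all complete sets of MUBs in $\mathbb C^2\otimes\mathbb C^4$ that contain three product bases, direct or indirect, with no assumption on their entries. They are exactly the Pauli sets, up to local unitaries. The Pauli form assumed in [4, 5] is therefore a consequence of the entanglement structure.

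We have not proved that every complete set in dimension eight is a Pauli set. Any other complete set would contain fewer than 24 product vectors for every choice of a qubit subsystem. In no Pauli frame could it contain three Pauli bases.

## References

[1] Wootters W K and Fields B D 1989 *Ann. Phys. (N.Y.)* **191** 363.

[2] Bandyopadhyay S, Boykin P O, Roychowdhury V and Vatan F 2002 *Algorithmica* **34** 512.

[3] Lawrence J, Brukner Č and Zeilinger A 2002 *Phys. Rev. A* **65** 032320.

[4] Björk G, Romero J L, Klimov A B and Sánchez-Soto L L 2007 *J. Opt. Soc. Am. B* **24** 371.

[5] Ghiu I 2013 Generation of all sets of mutually unbiased bases for three-qubit systems, arXiv preprint.

[6] Kantor W M 2012 MUBs inequivalence and affine planes, arXiv:1104.3370.

[7] Brierley S, Weigert S and Bengtsson I 2010 *Quantum Inf. Comput.* **10** 803.

[8] Yang J, Liu Y, Li Y and Deng X-H 2026 Uniqueness of complete sets of mutually unbiased bases in dimension seven, arXiv:2612.23626.

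[9] Bruzda W, Goyeneche D and Życzkowski K 2017 Quantum measurements with prescribed symmetry, arXiv:1704.04609.

[10] Nietert S, Szilágyi Z and Weiner M 2019 Rigidity and a common framework for mutually unbiased bases and k-nets, arXiv:1907.02469.

[11] McNulty D and Weigert S 2012 *Int. J. Quantum Inf.* **10** 1250056.

[12] Yang J, Liu Y, Li Y and Deng X-H 2026 No complete set of mutually unbiased bases in dimension ten contains the Fourier pair or three product bases, arXiv:2611.21188.

[13] Wieśniak M, Paterek T and Zeilinger A 2011 *New J. Phys.* **13** 053047.

[14] McNulty D, Pammer B and Weigert S 2016 *J. Math. Phys.* **57** 032202.

[15] Schlienz J and Mahler G 1996 *Phys. Lett. A* **224** 39.
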